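# Anomalous odd-signature exchange in QCD evolution and hard diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exchange with the quantum numbers of the $f_1$, unit intercept and an origin in the axial anomaly has been postulated in Regge phenomenology. We show that QCD evolution has an exact mode with these properties: the Chern–Simons charge of the target field. It is conserved by the nonlinear JIMWLK equation at leading and next-to-leading order, for any number of colours and flavours, and it is the only charge conserved for every emission kernel. We obtain its three-gluon wave function and the slope, in conformal weight, of a trajectory through it. Every leading-power exchange with these quantum numbers decouples from elastic and dissociative vector meson production through next-to-leading order.

## 1. Introduction

Diffraction at high energy is governed by a few colourless exchanges. In perturbative QCD the Pomeron and the Odderon are states of reggeized gluons, and their energy dependence follows from the Balitsky–JIMWLK equation [1]. Exact intercepts are rare. The Odderon of Bartels, Lipatov and Vacca has intercept one in the leading logarithmic approximation [2], and this value persists to all orders in the planar limit [3]. At finite $N_c$, quark loops have been found to lower it at next-to-leading order (NLO) [4].

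Kochelev, Min, Oh, Vento and Vinnikov proposed a third exchange, with $P=C=+1$ and odd signature [5]. They associated it with the axial anomaly, assumed $\alpha_{f_1}(0)\approx1$, and coupled it to quarks through a point-like vertex $\gamma_\mu\gamma_5$. In their model it dominates vector meson production at large $|t|$. Neither the intercept nor the coupling was derived from QCD.

Several ingredients of a derivation exist. White noted that an odd-signature state of three reggeons can carry the quantum numbers of the anomaly current [6]. Wilson-line operators were classified by signature and charge parity in Ref. [7]. Weigert considered a Wess–Zumino term as a stationary weight for the evolution, and rejected it [8]. A different Wess–Zumino term, describing the commutators of colour charges, was used in Ref. [9].

Here we treat the Wess–Zumino term of the Wilson line as an observable and prove that it is conserved. This gives an eigenfunctional with $j=1$ and $f_1$ quantum numbers which, unlike the Odderon, is protected at NLO for finite $N_c$. The same colour selection rule then determines the contribution of this channel to vector meson production.

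## 2. Rapidity evolution of Wilson lines and $f_1$ exchange

Let $U_x\in SU(N_c)$ be the Wilson line at the transverse point $x$ of a periodic box $\Sigma$, and let $S^{ab}_x$ be its adjoint version. For a Lie-algebra valued function $\xi$ define

$$L(\xi)F=\partial_\lambda F[e^{\lambda\xi}U]\big|_{0},\qquad R(\xi)F=\partial_\lambda F[Ue^{\lambda\xi}]\big|_{0}.$$

Their local components along anti-Hermitian generators $T^a$ are $L^a_x$ and $R^a_x$. Target averages obey $\partial_Y\langle F\rangle=\langle HF\rangle$ with $Y=\ln s$, so an eigenvalue $\omega$ of $H$ corresponds to $j=1+\omega$. At leading order (LO),

$$H=\int_{x,y,z}K(x,y,z)\left[L^a_xL^a_y+R^a_xR^a_y-2S^{ab}_zL^a_xR^b_y\right].\tag{1}$$

In QCD, $K=\frac{\alpha_s}{2\pi^2}\frac{(x-z)\cdot(y-z)}{(x-z)^2(y-z)^2}$. We allow $K$ to be any smooth function symmetric in $x$ and $y$. This includes regularized, screened and running-coupling kernels.

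The Hamiltonian commutes with charge conjugation $C:U\to U^*$ and with signature $Z:U\to U^\dagger$ [7]. The $C$-even, odd-signature channel is selected by

$$\mathcal P=\tfrac14(1+C)(1-Z)=\tfrac14(1+C)(1-CZ).\tag{2}$$

Thus $\mathcal P$ annihilates every operator that is even under $Z$ or under $CZ$. Since $CZ$ transposes $U$, it leaves the dipole $d_{xy}=\mathrm{tr}\,U_xU_y^\dagger$ unchanged. Therefore *$\mathcal P$ annihilates every polynomial in dipoles.*

Now end the Wilson line at light-cone time $u$, so that $U(u,x)$ interpolates between $1$ and $U_x$. Consider the Wess–Zumino–Witten functional [10]

$$\Gamma=\frac1{24\pi^2}\int_{\mathbb R\times\Sigma}\mathrm{tr}\,(U^{-1}dU)^3 .\tag{3}$$

In light-cone gauge the potential is $\mathcal A=U^{-1}d_\perp U$. With $a=U^{-1}\partial_uU$ one has $\partial_u\mathcal A=d_\perp a+[\mathcal A,a]$ and $d_\perp\mathcal A=-\mathcal A^2$. An integration by parts then gives

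$$\frac1{8\pi^2}\int\mathrm{tr}\,\mathcal A\wedge d\mathcal A=-\frac1{8\pi^2}\int du\wedge\mathrm{tr}(a\mathcal A^2)=-\Gamma .$$

Up to sign, $\Gamma$ is therefore the charge of the Chern–Simons current, whose divergence is the axial anomaly. It is even under $C$, odd under $Z$, and odd under a reflection of the transverse plane. These are the quantum numbers of the $f_1$ trajectory. The field $U_x$ fixes $\Gamma$ only modulo integers, but all derivatives of $\Gamma$ are single-valued.

Our main result is

$$H\,\Gamma=0,\qquad\text{so that}\qquad\partial_Y\langle\Gamma\rangle=0 .\tag{4}$$

It holds at LO and NLO for any $N_c$ and $n_f$, and to all orders in the target field.

To derive it, put $\rho=dU\,U^{-1}$ and $\ell(\beta)=-\frac1{8\pi^2}\int_\Sigma\mathrm{tr}(\beta\wedge\rho)$ for a one-form $\beta$. The variation of (3) is $\frac1{8\pi^2}\int_\Sigma\mathrm{tr}(\delta U\,U^{-1}\rho^2)$. Using $\rho^2=d\rho$ and $L(\xi)\rho=d\xi+[\xi,\rho]$, we find

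$$L(\xi)\Gamma=\ell(d\xi),\qquad L(\xi)\ell(\beta)=\ell([\beta,\xi])-\frac1{8\pi^2}\int\mathrm{tr}(\beta\wedge d\xi).\tag{5}$$

Left and right derivatives commute, and $R(\eta)\rho=U\,d\eta\,U^{-1}$. For $p,q\ge1$ it follows that

$$R(\eta_q)\cdots R(\eta_1)L(\xi_p)\cdots L(\xi_1)\Gamma=-\frac1{8\pi^2}\int\mathrm{tr}\left(\beta\wedge U\beta'U^{-1}\right),\tag{6}$$

where $\beta=[\dots[d\xi_1,\xi_2],\dots,\xi_p]$ and $\beta'=[\eta_q,\dots[\eta_2,d\eta_1]\dots]$. In colour space, every mixed derivative of $\Gamma$ is thus one adjoint Wilson line.

*Leading order.* Let $\epsilon(x)$ be a function and let $X,X'$ be constant generators. Since $d\epsilon\wedge d\epsilon=0$, Eqs. (5) and (6) give

$$L(\epsilon X)R(\epsilon X')\Gamma=0,\qquad L(\epsilon X)^2\Gamma=0 .$$

Signature symmetry gives $R(\epsilon X)^2\Gamma=0$ as well. A smooth symmetric kernel is a convergent sum of terms $\epsilon(x)\epsilon(y)\chi(z)$, so (4) follows.

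*Next-to-leading order.* The NLO Hamiltonian is Eq. (9) of Ref. [11]. It commutes with $C$ and $Z$. Besides purely left and purely right terms, it contains the colour structures

$$S^{ab}_zL^aR^b,\qquad f^{abc}f^{def}S_z^{be}S_{z'}^{cf}L^aR^d,\qquad \mathrm{tr}(U_z^\dagger T^aU_{z'}T^b)L^aR^b,$$

$$f^{abc}S_z^{db}S_{z'}^{ec}L^dL^eR^a,\qquad f^{bde}S_z^{ba}L^dL^eR^a,$$

and the images of the last two under $Z$. Each derivative carries its own coordinate. We smooth the kernels in any way that preserves $C$ and $Z$. Their explicit form is not needed.

By (5), a purely left term gives a constant plus $\ell(\beta)$, with $\beta$ invariant under colour rotations. Such a $\beta$ vanishes. Purely right terms likewise give constants. By (6), the mixed terms give integrals of numerical functions multiplying

$$S_x^{ab}S_z^{ab},\qquad f^{abc}f^{def}S_x^{ad}S_z^{be}S_{z'}^{cf},\qquad d_{z'x}d_{xz}-\frac{d_{z'z}}{N_c}.\tag{7}$$

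Constants and the first two operators are $Z$-even, because $Z$ transposes $S$. The third is a polynomial in dipoles. Hence $\mathcal PH\Gamma=0$. But $H\Gamma$ has the quantum numbers of $\Gamma$, so $H\Gamma=\mathcal PH\Gamma=0$.

*Planar limit.* The argument extends to every order at which $H$ commutes with $C$ and $Z$ and has its usual form: a connected emission amplitude, the Wilson lines of $n$ partons, and a connected absorption amplitude. Take $N_c\to\infty$ at fixed $\alpha_sN_c$ and $n_f$. Together with the adjoint line in (6), each amplitude reduces to single traces of $n+1$ generators. Contracting two traces with the same cyclic order gives $n+1$ dipoles. Different orders give at most $n-1$ traces, and are suppressed by $1/N_c^2$. The leading term is again annihilated by $\mathcal P$, so (4) holds at each such order in the planar limit.

There is no conflict with Ref. [8]. For $K=\sum_i\kappa_i(x,z)\kappa_i(y,z)$, Eqs. (1) and (4) give

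$$Hf(\Gamma)=f''(\Gamma)\int_z\sum_{i,a}\Big[\int_x\kappa_i(x,z)\,(L^a_x-S_z^{ab}R^b_x)\Gamma\Big]^2 .$$

The charge diffuses without drift. Periodic functions of $\Gamma$, the only ones that could serve as weights, are not stationary.

## 3. Uniqueness of the $f_1$ exchange

The LO proof used no property of the gluon propagator. We now show that this singles out the $f_1$ channel.

Write $U=e^W$. Let $F$ be a formal power series in $W$ whose terms are continuous multilinear forms on smooth fields, invariant under translations and global colour rotations. *If $HF=0$ for every smooth symmetric $K$ in (1), then $F=c_0+c_1\Gamma$.* The kernels here need not be translation invariant.

Take $K=\epsilon(x)\epsilon(y)\chi(z)$ with arbitrary $\chi$. Then for every $z$,

$$A[W]-2B^{ab}[W]\,S^{ab}_z=0,\qquad B^{ab}=L(\epsilon T^a)R(\epsilon T^b)F,$$

where $A$ and $B$ do not depend on $z$. At each order in $W$ this is a polynomial equation for $W(z)$. For a dense set of fields, the values $W(z)$ lie on no hypersurface of the given degree. The equation therefore holds with $S_z$ replaced by an arbitrary element of the adjoint group. The constant function and the adjoint matrix elements are linearly independent, so

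$$L(\epsilon X)R(\epsilon X')F=0\quad\text{for all }\epsilon,X,X'.\tag{8}$$

Let $\Phi(W,\dots,W)/n!$ be the lowest non-constant term of $F$, with $\Phi$ symmetric. Colour invariance excludes $n=1$. At order $n-2$, Eq. (8) reads $\Phi(\epsilon X,\epsilon X',W,\dots,W)=0$. Hence $\Phi(a_1X_1,\dots,a_nX_n)$ is alternating in the functions $a_i$ and, separately, in the generators $X_i$. There is no invariant alternating two-form on $su(N_c)$, so $n\ge3$.

At order $n-1$ we use the Baker–Campbell–Hausdorff formula and keep the part antisymmetric in $X,X'$. The next term of $F$ drops out, leaving

$$(n-1)\Big\{\Phi(\epsilon[X,W],\epsilon X',W,\dots)-\Phi(\epsilon X,\epsilon[X',W],W,\dots)\Big\}+\Phi(\epsilon^2[X,X'],W,\dots)=0.\tag{9}$$

Polarize this in $W$. Choose the fields $bX$ and $cX'$, together with $n-3$ fixed spectators, and put

$$\Psi(a,b,c)=\Phi(a[X,X'],\,bX,\,cX',\,\text{spectators}).$$

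Terms with a repeated generator vanish, and (9) becomes

$$\Psi(\epsilon c,b,\epsilon)+\Psi(\epsilon b,\epsilon,c)+\Psi(\epsilon^2,b,c)=0 .$$

For four functions $a_1,\dots,a_4$ define $r_i=\sum_{j\ne i}\Psi(a_ka_l,a_i,a_j)$, where $\{k,l\}$ is the complement of $\{i,j\}$. Polarizing in $\epsilon$ gives $r_3=r_4$. All the $r_i$ are then equal, and their sum vanishes by antisymmetry. So $r_1=0$.

Take all functions to be plane waves $e_p$, and put $\psi(p)=\Psi(e_{P-p},e_{p_1},e_p)$, with $P$ fixed by momentum conservation. The equation $r_1=0$ says

$$\psi(p_2)+\psi(p_3)+\psi(P-p_2-p_3)=0.$$

Since $\psi(P-p)=-\psi(p)$, the function $\psi$ is additive. Thus $\Psi$ is alternating and additive in each of its $n-1$ independent momenta, which lie in a two-dimensional lattice. It vanishes for $n\ge4$, and is proportional to $p_1\times p_2$ for $n=3$.

For $n\ge4$ and fixed momenta, $\Phi$ is therefore an invariant alternating form $\Omega$ with $\Omega(X,X',[X,X'],\dots)=0$. Take $X=h$ generic in a Cartan subalgebra and polarize in $X'$. On eigenvectors of $\mathrm{ad}\,h$ with eigenvalues $\lambda_1,\lambda_2$ this gives $(\lambda_2-\lambda_1)\,\Omega(h,X_1,X_2,\dots)=0$. So $\Omega$ vanishes whenever its arguments include both a Cartan element and a root vector.

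Invariance under $E_\alpha$, applied to $(E_{-\alpha},h_2,\dots,h_n)$, then shows that $\Omega$ also vanishes when all arguments are Cartan elements. Hence $\Omega(h,\dots)=0$ for every Cartan element $h$. Every generator is conjugate to one, so $\Omega=0$.

Only $n=3$ remains. The invariant three-form is unique, so the lowest term is a multiple of $\int\mathrm{tr}(W\,dW\wedge dW)$. This is the cubic term of $\Gamma$. Subtracting the corresponding multiple of $\Gamma$ leaves a solution with no lowest non-constant term, which completes the proof.

## 4. Three-gluon exchange and the $f_1$ trajectory

We now use the unregularized LO kernel on the whole plane, with complex coordinates $z_i$. This also checks (4) without a cutoff.

Let $\phi_{123}=\langle\mathrm{tr}\,W_1[W_2,W_3]\rangle$. Expansion of the quadrupole gives

$$\mathcal P\,\mathrm{tr}(U_0U_1^\dagger U_2U_3^\dagger)\;\to\;\tfrac12(\delta\phi)_{0123},\qquad(\delta\phi)_{0123}=\phi_{123}-\phi_{023}+\phi_{013}-\phi_{012}.\tag{10}$$

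Put $M_{ij}=|z_{ij}|^2/(|z_{i0}|^2|z_{j0}|^2)$ and $\bar\alpha_s=\alpha_sN_c/\pi$. The three-gluon equation [12] in dipole form is

$$\partial_Y\phi_{123}=\frac{\bar\alpha_s}{4\pi}\int d^2z_0\sum_{\rm cyc}M_{12}\,(\phi_{103}+\phi_{023}-\phi_{123}).$$

Terms independent of one coordinate cancel in $\delta\phi$. Adding $M_{12}\phi_{120}$ and its cyclic images, we obtain

$$\partial_Y\phi_{123}=-\frac{\bar\alpha_s}{4\pi}\int d^2z_0\,(M_{12}+M_{23}+M_{31})\,(\delta\phi)_{0123}.\tag{11}$$

We need the Bloch–Wigner function $D(w)=\mathrm{Im\,Li}_2(w)+\arg(1-w)\ln|w|$ [13]. It is odd under $w\to\bar w$, is $O(|w|\ln|w|)$ near zero, and obeys $D(1/w)=D(1-w)=-D(w)$. Differentiation gives

$$m(w)\equiv\frac{\mathrm{Im}\,w}{|w|^2|1-w|^2}=-\tfrac12\nabla^2D,\qquad\int d^2v\,m(v)\ln|w-v|^2=-2\pi D(w).\tag{12}$$

Attach three transverse propagators to the cubic vertex of $\Gamma$. By (12), the resulting wave function is

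$$\phi^{(0)}_{123}=\frac1\pi\int\ln|z-z_3|\;d\ln|z-z_1|\wedge d\ln|z-z_2|=D(v),\qquad v=\frac{z_{23}}{z_{21}}.\tag{13}$$

Let $w$ be the image of $z_0$ under the Möbius map $(z_1,z_2,z_3)\to(0,1,\infty)$. This map sends $\infty$ to $v$. The five-term relation for $D$ gives $(\delta\phi^{(0)})_{0123}=D(w)$, and $M_{31}d^2z_0=d^2w/|w|^2$. Hence

$$\int d^2z_0\,M_{31}\,\delta\phi^{(0)}=\int\frac{d^2w}{|w|^2}D(w)=0 .\tag{14}$$

The integral converges absolutely and vanishes by reflection. The other two terms of (11) are cyclic images of this one. Thus (13) is an exact stationary solution.

Suppose that a family of eigenfunctions $\phi^{(\gamma)}$, homogeneous of degree $2\gamma$, tends to (13) as $\gamma\to0$, with the integrals below continuous in that limit. This is the usual assumption of first-order perturbation theory, and we do not prove it. It allows the slope of $\omega(\gamma)$ to be calculated exactly.

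Let $\Delta_{123}$ be the oriented area of the triangle, $r^2=\sum_{i<j}|z_{ij}|^2$, and $g=\Delta\,r^{-2\gamma}$. Introduce the measures

$$d\mu_3=\frac{d^2z_1\,d^2z_2\,d^2z_3}{|z_{12}z_{23}z_{31}|^2},\qquad d\mu_4=M_{31}\,d^2z_0\,d\mu_3 ,$$

with the volumes of translations, rotations and dilatations removed. The measure $d\mu_4$ is cyclically symmetric. Multiplying (11) by $g$ and using antisymmetry gives

$$\omega(\gamma)\int d\mu_3\,g\,\phi^{(\gamma)}=-\frac{3\bar\alpha_s}{16\pi}\int d\mu_4\,\delta g\;\delta\phi^{(\gamma)} .\tag{15}$$

Areas are additive, so $\delta\Delta=0$. Therefore

$$\delta g=-\gamma\,\delta\!\left[\Delta\ln(r^2/r_4^2)\right]+O(\gamma^2),\qquad r_4^2=|z_{01}z_{12}z_{23}z_{30}|^{1/2},$$

where the same $r_4$ is used in all four terms. These terms contribute equally to (15). Each converges absolutely, since $\Delta$ or $D$ vanishes in every collision where $d\mu_4$ is singular. By (14), only the $z_0$-dependent part of the logarithm survives, and

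$$\omega'(0)\int d\mu_3\,\Delta\,\phi^{(0)}=-\frac{3\bar\alpha_s}{16\pi}\int d\mu_3\,\Delta\int\frac{d^2w}{|w|^2}\,D(w)\ln|z_{01}z_{03}|^2 .\tag{16}$$

Here $z_{01}z_{03}\propto w/(w-v)^2$ and $d\mu_3\,\Delta\propto m(v)\,d^2v$. The term $\ln|w|^2$ integrates to zero by reflection. With (12), Eq. (16) becomes

$$\omega'(0)\cdot\frac12\int d^2v\,|\nabla D|^2=-\frac{3\bar\alpha_s}{4}\int\frac{d^2w}{|w|^2}D(w)^2 .$$

Both integrals follow from the Fourier series

$$D(e^{\sigma+i\theta})=\sum_{n\ge1}\frac{(1+n|\sigma|)\,e^{-n|\sigma|}}{n^2}\sin n\theta ,$$

which gives $\int d^2v\,|\nabla D|^2=3\pi\zeta(3)$ and $\int d^2w\,D^2/|w|^2=\frac{5\pi}2\zeta(5)$. Near the anomalous point the trajectory is therefore

$$j(\gamma)=1-\frac{5\,\zeta(5)}{4\,\zeta(3)}\,\bar\alpha_s\gamma+o(\gamma),\qquad\frac{5\,\zeta(5)}{4\,\zeta(3)}=1.078\ldots\tag{17}$$

De Vega and Lipatov continued the Janik–Wosiek branch numerically to zero conformal weight and found that its energy vanishes linearly [14]. Their coefficient is about $2.15$, in a normalization where (17) gives $2.157$. Levels on that branch occur with both charge parities [15]. The agreement indicates that the Chern–Simons charge lies on its $C$-even member, and it accounts for the numerical zero.

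A conserved charge need not produce a pole in a hadronic amplitude. At fixed transverse scales the relevant point of this branch is $\gamma=\frac12$, where $j=1-0.247\,\bar\alpha_s$ [15]. Equation (4) is an exact sum rule at $t=0$, in which all transverse scales are integrated over.

## 5. $f_1$ contribution to elastic and dissociative production of vector mesons

At leading power in energy, the amplitude for $\gamma^*p\to VX$ is a matrix element, between $p$ and $X$, of the operator

$$\mathcal O_Y(q)=e^{YH}\int d^2b\,e^{iq\cdot b}\sum_{\text{Fock states}}\int\psi_V^*\,\big(1-\hat S[U]\big)\,\psi_\gamma ,\qquad t=-q^2 .\tag{18}$$

Here $\psi_\gamma$ and $\psi_V$ are light-cone wave functions, and $\hat S$ is the product of the Wilson lines of their partons. The elastic cross section is proportional to $|\langle\mathcal O_Y\rangle|^2$. The dissociative one is proportional to $\langle|\mathcal O_Y|^2\rangle-|\langle\mathcal O_Y\rangle|^2$. The exchange of Ref. [5] is $C$-even, has odd signature and survives at high energy, so it must be contained in $\mathcal P\mathcal O_Y$.

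Through NLO only the states $q\bar q$ and $q\bar qg$ enter [16]. Their colour factors are $d_{12}$ and $d_{13}d_{32}-d_{12}/N_c$, and $\mathcal P$ annihilates both. Since $\mathcal P$ commutes with $H$,

$$\mathcal P\,\mathcal O_Y(q)=0\qquad\text{through NLO.}\tag{19}$$

This holds for each target configuration, so it covers elastic production and proton dissociation together. It is valid for all $t$, $Q^2$, quark masses, helicities and wave functions, with multiple scattering and energy logarithms resummed.

In the planar limit the Fock states are colour-ordered chains $qg\cdots g\bar q$. Each scatters as a product of dipoles, so (19) then holds for any number of gluons.

The selection rule stops at four partons, as (10) shows. A coupling of this channel to $\gamma^*\to V$ is therefore at most of relative order $\alpha_s^2$, and is also suppressed at large $N_c$. In perturbative QCD the $f_1$ exchange does not provide the dominant large-$|t|$ mechanism proposed in Ref. [5].

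Equation (19) says nothing about helicity exchanges beyond the eikonal approximation, which have their own double-logarithmic growth [17]. Nor does it constrain nonperturbative interactions that cannot be represented by Wilson lines.

## 6. Summary

We have shown that high-energy QCD evolution has an exact $j=1$ mode with the quantum numbers of the $f_1$. It is the Chern–Simons charge of the target field. It is conserved through NLO for any $N_c$ and $n_f$, and order by order in the planar limit. Within the class of Section 3, no other charge is conserved for every emission kernel. Its three-gluon wave function is a dilogarithm, and a trajectory through it has the slope (17).

The anomalous intercept assumed in Ref. [5] thus has a precise counterpart in QCD, in the form of a sum rule. The contribution of this channel to vector meson production vanishes through NLO. Whether the charge is conserved beyond NLO at finite $N_c$ remains open.
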